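\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,tikz}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Decomposing toric morphisms between threefolds]
{A short proof of the decomposition of birational toric morphisms between threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering the toric case of a question of Koll\'ar, Xie proved that a projective birational toric morphism of smooth threefolds is a composite of smooth blow-downs and flops. We give a short proof that needs no classification of terminal singularities or of flips.
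\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex. A birational morphism of smooth projective surfaces is a sequence of contractions of $(-1)$-curves. In dimension three smooth blow-downs no longer suffice, and Koll\'ar \cite[Question 4]{Kol08} asked whether they do once flops are admitted.

Jiang answered this for relative Picard number two (see \cite[Section 1]{Xie26}). For arbitrary threefolds, H.-K. Chen \cite[Theorem 1.2]{Ch23} used the classification of divisorial contractions to prove a weaker statement, in which flops are replaced by maps between resolutions of the two sides of a possibly singular flop. The toric case is the following theorem of Xie, who also showed that it fails for morphisms that are merely proper.

\begin{thm}[{\cite[Theorem 1.1]{Xie26}}]\label{thm: main}
Let $f:X\to Y$ be a projective birational toric morphism of smooth quasi-projective toric threefolds. Then $f$ factors as
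\[
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_n=Y,
\]
where every $X_i$ is a smooth toric threefold, every induced map $X_i\to Y$ is a projective morphism, and every $X_i\dashrightarrow X_{i+1}$ is
\begin{enumerate}
\item a toric (Atiyah) flop, or
\item a smooth toric blow-down to a point, or
\item a smooth toric blow-down to a curve.
\end{enumerate}
\end{thm}

Xie runs a $K_X$-MMP over $Y$ and lifts each of its steps to canonical resolutions. This takes the terminal lemma, the classification of terminal toric flips \cite{FSTU09} and of divisorial contractions, three inductions of Euclidean type, and a separate check that the lifted models are projective. The proof below uses none of these. Apart from standard toric geometry, its only input is Reid's description of toric extremal rays.

\vspace{.5em}
\noindent\textit{Strategy}: By induction it is enough to reach a single smooth blow-down through flops. We first contract $X\to Z$ over $Y$ as far as we can while all discrepancies stay in $(0,1)$ and all cones have width one. We then take a $K_Z$-negative extremal contraction $Z\to T$ over $Y$ and run an MMP \emph{on $X$ itself} over $T$. The divisor for this MMP is
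\begin{enumerate}
\item the strict transform of the exceptional divisor, if $Z\to T$ is divisorial;
\item the pull-back of $K_Z$, if $Z\to T$ is small.
\end{enumerate}
Two integral linear forms bound the coefficients of the extremal relations that can occur, and this forces the MMP to begin with flops and a smooth blow-down. We never have to list the flops, and the models are projective because they come from an MMP.

\section{Preliminary}

Our reference for toric varieties is \cite{CLS11}. Put $N=\Zz^3$ and $M=\Hom(N,\Zz)$. We identify a ray with its primitive generator and write $AB$, $ABC$ for the cones spanned by rays $A,B,C$. Two rays of a fan are \emph{neighbours} if they span one of its cones. A cone is \emph{regular} if its rays are part of a basis of $N$, and a fan is regular if all its cones are. A fan $\Gamma$ is \emph{projective} if its toric variety $X_\Gamma$ is; in particular it is then complete.

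\subsection{Toric MMPs}\label{subsec: mmp}
Let $h$ be a $\Qq$-valued function on the rays of a simplicial fan $\Gamma$, extended linearly to each cone. If $\Gamma$ subdivides $\Theta$, the divisor $-\sum h(v)D_v$ is nef over $X_\Theta$ exactly when $h$ is concave on every cone of $\Theta$, that is, $h(x+y)\ge h(x)+h(y)$ there. Otherwise the divisor has a negative extremal ray over $X_\Theta$, which can be contracted or flipped. In dimension three this reads as follows.

\begin{thm}[Reid \cite{Rei83}; see also \cite{FS04} and {\cite[Chapter 15]{CLS11}}]\label{thm: reid}
Let $\Gamma$ be a projective simplicial fan subdividing a projective fan $\Theta$, and suppose that $h$ is not concave on some cone of $\Theta$. Then there is a relation among rays of $\Gamma$, with positive integer coefficients, whose left side becomes larger than its right side when each ray $v$ is replaced by $h(v)$, and which is of one of the following kinds.

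\vspace{.3em}
\noindent\textbf{Case 1.} $aA+bB=dU$, and the maximal cones containing $U$ are $UAC$, $UBC$, $UAD$, $UBD$. Let $\Gamma'$ be obtained by replacing them with $ABC$, $ABD$.

\vspace{.3em}
\noindent\textbf{Case 2.} $aA+bB+cC=dU$, and the maximal cones containing $U$ are $UAB$, $UAC$, $UBC$. Let $\Gamma'$ be obtained by replacing them with $ABC$.

\vspace{.3em}
\noindent\textbf{Case 3.} $cC+dD=aA+bB$, and $ABC,ABD\in\Gamma$. Let $\Gamma'$ be obtained by replacing these two cones with $ACD$, $BCD$, and $\hat\Gamma$ by replacing them with their union.

\vspace{.3em}
\noindent The fan $\Gamma'$, and in Case 3 also $\hat\Gamma$, is projective and subdivides $\Theta$.
\end{thm}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\scriptsize,line width=.4pt]
\begin{scope}
\draw (0,0)node[left]{$A$}--(1,1)node[above]{$C$}--(2,0)node[right]{$B$}--(1,-1)node[below]{$D$}--cycle;
\draw (0,0)--(2,0) (1,1)--(.8,0)--(1,-1);
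\node[above right] at (.8,0){$U$};
\node at (1,-1.8){Case 1};
\end{scope}
\begin{scope}[shift={(4,0)}]
\draw (0,-1)node[left]{$A$}--(1,1)node[above]{$C$}--(2,-1)node[right]{$B$}--cycle;
\draw (0,-1)--(1,-.3)--(2,-1) (1,-.3)--(1,1);
\node[below] at (1,-.35){$U$};
\node at (1,-1.8){Case 2};
\end{scope}
\begin{scope}[shift={(8,0)}]
\draw (0,0)node[left]{$A$}--(1,1)node[above]{$C$}--(2,0)node[right]{$B$}--(1,-1)node[below]{$D$}--cycle;
\draw (0,0)--(2,0);
\draw[dashed] (1,1)--(1,-1);
\node at (1,-1.8){Case 3};
\end{scope}
\end{tikzpicture}
\end{figure}

We call $\Gamma\rightsquigarrow\Gamma'$ an \emph{$h$-step over $\Theta$}. It is \emph{divisorial} in Cases 1 and 2 and \emph{small} in Case 3. The rays of its relation lie in a single cone of $\Theta$.

\begin{lem}\label{lem: termination}
Suppose that the values of $h$ on the rays of $\Gamma$ are not those of any positively homogeneous function that is concave on each cone of $\Theta$. Then there is a sequence of $h$-steps over $\Theta$, starting from $\Gamma$, which consists of finitely many small steps followed by a divisorial one.
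\end{lem}
\begin{proof}
A small step keeps the rays and their values, so another step can be made after it. It raises the piecewise linear extension of $h$, strictly so at $cC+dD$. Hence no fan is repeated, and there are only finitely many fans with the given rays.
\end{proof}

\subsection{Blow-downs and flops}\label{subsec: smooth}
If we omit one ray from the left side of a relation in Theorem \ref{thm: reid}, the remaining rays of the relation span a cone of $\Gamma$. When that cone is regular, the omitted coefficient divides all the others. So for regular $\Gamma$ the three relations can be written as
\begin{equation}\label{eq: regular}
A+B=dU,\qquad A+B+C=dU,\qquad C+D=aA+bB
\end{equation}
with $a,b,d\in\Zz_{>0}$. If the coefficients on the right also equal $1$, then $\Gamma'$ is regular, and the step is respectively a smooth blow-down to a curve, a smooth blow-down to a point, or an Atiyah flop.

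\subsection{Economic fans}\label{subsec: economic}
Fix a regular projective fan $\Sigma$, and let $\Gamma$ be a projective simplicial fan that $\Sigma$ subdivides. The rays of $\Sigma$ that are not rays of $\Gamma$ are called \emph{exceptional}. Let $w=w_\Gamma$ be the function that is linear on each cone of $\Gamma$ and equals $1$ on its rays. This is the log discrepancy function of $X_\Gamma$, and a $w$-step from $\Gamma$ is a step of the $K$-MMP.

\begin{defn}
The fan $\Gamma$ is \emph{economic} if
\begin{enumerate}
\item[(E1)] every exceptional ray $x$ is interior to a maximal cone of $\Gamma$, and $1<w(x)<2$;
\item[(E2)] for every maximal cone of $\Gamma$, some $m\in M$ takes the values $0,1,1$, in some order, on its three rays.
\end{enumerate}
\end{defn}

The fan $\Sigma$ itself is economic. A cone of $\Gamma$ without exceptional rays belongs to $\Sigma$, and every lattice point is a sum of rays of one cone of $\Sigma$, with repetitions allowed. So (E1) has the following consequences.
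\begin{enumerate}
\item[(i)] Every two-dimensional cone of $\Gamma$ is regular.
\item[(ii)] If $x\in N\setminus\{0\}$ is not a ray of $\Gamma$, then $w(x)>1$.
\item[(iii)] If $w$ agrees with an element of $M$ on a cone of $\Gamma$, for instance on a regular one, then this cone belongs to $\Sigma$.
\end{enumerate}

The first part of the next lemma is a special case of Howe's theorem \cite{Sca85}, which extends White's \cite{Whi64}: a three-dimensional lattice polytope whose only lattice points are its vertices has width one. Condition (E2) is there so that we can prove it directly.

\begin{lem}\label{lem: width one}
Let $\Gamma$ be economic. Consider a $w$-step from $\Gamma$ in Case 2 or 3, and let $\sigma$ be the cone spanned by the four rays of its relation.
\begin{enumerate}
\item Some nonzero $m\in M$ takes only the values $0$ and $1$ on these four rays.
\item Such an $m$ equals $1$ on every exceptional ray in $\sigma$. A maximal cone of $\Gamma$ in $\sigma$ belongs to $\Sigma$ unless $m$ vanishes on exactly one of its three rays.
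\end{enumerate}
\end{lem}
\begin{proof}
(1) In Case 3 we have $a+b<c+d$. Assume $c\ge d$ and take $m$ from (E2) for $ABD$. Then $c\,m(C)$ is one of $a+b$, $a-d$, $b-d$. These lie strictly between $-c$ and $2c$, so $m(C)\in\{0,1\}$.

In Case 2 we have $d<a+b+c$. Assume $a\ge b\ge c$ and take $m$ from (E2) for $UBC$. If $m(U)=1$, then $a\,m(A)$ is $d-b$ or $d-c$. These lie strictly between $-a$ and $2a$, so $m(A)\in\{0,1\}$.

It remains to treat $m(U)=0$, $m(B)=m(C)=1$. Then $m(A)=-k$, where $k=(b+c)/a\in\{1,2\}$. By (i) we can complete $U,C$ to a basis of $N$ with a vector
\[
x=\tfrac1r(A+\gamma C+\delta U),\qquad r,\gamma,\delta\in\Zz,\quad 0\le\gamma,\delta<r .
\]
Since $m(x)=(\gamma-k)/r$ is an integer, $\gamma\le k$. If $r>1$, then (ii) gives $\gamma+\delta\ge r$. So either $\delta=r-1$, or $k=2$ and $\gamma+\delta=r$. Let $m'$ be the linear form whose values on $(U,A,C)$ are $(1,1,0)$ in the first event and $(1,0,1)$ otherwise. Then $m'(x)=1$, so $m'\in M$.

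If $k=2$, then $a=b=c$, and the argument for $m(U)=1$ applies to $m'$ with $A$ and $B$ exchanged. If $k=1$, then $b\,m'(B)=d-a$ and $|d-a|<a=b+c\le 2b$, so $m'(B)\in\{-1,0,1\}$. We take $m'+m$ if $m'(B)=-1$, and $m'$ otherwise.

(2) An exceptional ray $x\in\sigma$ has $0<m(x)\le w(x)<2$, so $m(x)=1$. Let $\tau\subset\sigma$ be a maximal cone of $\Gamma$. If $m$ vanishes on none of its rays, then $w=m$ on $\tau$. If $m$ vanishes on two, these form a basis of $N\cap\ker m$ by (i), so $\tau$ is regular. In both cases (iii) applies.
\end{proof}

\section{Reaching a blow-down}

\begin{prop}\label{prop: one blow-down}
Let $\Sigma\ne\Delta$ be regular projective fans such that $\Sigma$ subdivides $\Delta$. Starting from $\Sigma$, there is a possibly empty sequence of Atiyah flops followed by a smooth blow-down, in which all fans are projective and subdivide $\Delta$.
\end{prop}

Among the economic fans for $\Sigma$ that subdivide $\Delta$, choose one, $\Gamma$, with the fewest rays. By (iii), $\Gamma\neq\Delta$. So some ray of $\Gamma$ is a sum of at least two rays of a cone of $\Delta$, and $w=w_\Gamma$ is not concave on that cone. Fix a $w$-step $\Gamma\rightsquigarrow\Gamma'$ over $\Delta$, with the notation of Theorem \ref{thm: reid}. In Cases 2 and 3, let $\sigma$ and $m$ be as in Lemma \ref{lem: width one}.

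In Cases 1 and 2, let $h_U$ be $-1$ on $U$ and $0$ on the other rays of $\Sigma$. Since $U$ is a positive combination of other rays in a cone of $\Gamma'$, Lemma \ref{lem: termination} applies to $\Sigma$ and $h_U$ over $\Gamma'$. The relation of any $h_U$-step has $U$ on its right side.

\begin{lem}\label{lem: curve}
Proposition \ref{prop: one blow-down} is true in Case 1.
\end{lem}
\begin{proof}
By (i) and \S\ref{subsec: smooth} the relation is $A+B=dU$ with $d\in\Zz_{>0}$, and $d<2$ because this is a $w$-step. So $U=A+B$ and $AB$ is regular. Complete $A,B$ to a basis with $x=\frac1r(\alpha A+\beta B+C)$, where $0\le\alpha,\beta<r$ are integers. Then $w(x)=(\max\{\alpha,\beta\}+1)/r\le1$, so $r=1$ by (ii). Thus $ABC$ is regular, and likewise $ABD$. By (iii) the four cones around $U$ belong to $\Sigma$.

Now make an $h_U$-step from $\Sigma$ over $\Gamma'$. The rays of its relation are among $U,A,B,C$ or among $U,A,B,D$. So the relation is $A+B=U$, and the step is a smooth blow-down.
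\end{proof}

\begin{lem}\label{lem: point}
Proposition \ref{prop: one blow-down} is true in Case 2.
\end{lem}
\begin{proof}
We have $m(U)=1$, as $U$ is interior to $\sigma=ABC$. Since $0<d<a+b+c$, the form $m$ vanishes on one or two of $A,B,C$.

Suppose that it vanishes on only one, say $C$. We show that $\Gamma'$ is economic, contrary to the choice of $\Gamma$. The form $m$ gives (E2) for $\sigma$. The function $w'=w_{\Gamma'}$ satisfies $w'(U)>1$, hence $w'\ge w$. So we only have to rule out a ray $x$ of $\Sigma$, interior to $\sigma$, with $w'(x)\ge2$. On $\sigma$ the coefficient of $C$ is $w'-m$, so $x-C$ would be a lattice point of $\sigma$ with $m(x-C)=1$. On $UAB$ we have $w=m$, so by (ii) the only such points in $UAB$ are $U,A,B$. Hence $x-C$ lies in $UAC$ or $UBC$, and $w(x)=w(x-C)+1\ge2$, which is false.

So we may assume $m(A)=m(B)=0$ and $m(C)=1$. By (i), $A,B,C$ is a basis of $N$, and after scaling the relation we have $U=(a,b,1)$ in this basis. Put
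\[
\ell(x)=x_1+x_2-(a+b-1)x_3 .
\]
An exceptional ray in $UAC$ has the form $x=sU+(1-s)C+tA$ with $0<s<1$ and $t=w(x)-1<1$. Hence $x_1\le a$ and $x_2\le b-1$, so $\ell(x)\le0$. The same holds in $UBC$. The values on the rays of $\Sigma$ in $\sigma$ are therefore
\[
\begin{array}{c|ccc}
 & U & A,\ B & \text{all others}\\\hline
\ell & 1 & 1 & \le 0\\
m & 1 & 0 & 1
\end{array}
\]

Run $h_U$-steps from $\Sigma$ over $\Gamma'$ as in Lemma \ref{lem: termination}. Their relations involve only rays in $\sigma$, and have the form \eqref{eq: regular} as long as the fan is regular. A small step has a relation $y+z=pU+qx$. One of $\ell,m$ equals $1$ on both $U$ and $x$, so $p+q\le2$. Thus the step is a flop and the fan stays regular. In the final, divisorial step, $pU$ is a sum of at most three other rays. Applying $\ell+m$ gives $2p\le3$, so this step is a smooth blow-down.
\end{proof}

\begin{lem}\label{lem: flip}
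Proposition \ref{prop: one blow-down} is true in Case 3.
\end{lem}
\begin{proof}
Here $cC+dD=aA+bB$ with $c+d>a+b$. By \S\ref{subsec: smooth} the cones $ABC$ and $ABD$ are not both regular; say $ABD\notin\Sigma$. By Lemma \ref{lem: width one}(2), $m$ vanishes on exactly one of $A,B,D$. If $m(D)=0$, the relation gives $m(C)=1$. If $m(D)=1$, it gives $m(C)=0$, because $c+d>a+b$. So $m$ vanishes on none or two of $A,B,C$, and $ABC\in\Sigma$.

Let $\ell\in M$ be equal to $1$ on $A,B,C$. Then $\ell(D)=(a+b-c)/d<1$, so $\ell\le w$ on $\sigma$. By (E1),
\begin{equation}\label{eq: l}
\ell\le1\quad\text{on all rays of $\Sigma$ in $\sigma$.}
\end{equation}

Let $h$ be the restriction of $w$ to the rays of $\Sigma$. The interior of $ABD$ contains an exceptional ray $v$. Write $v$ in terms of $A,B,D$ and add a small positive multiple of $cC+dD-aA-bB=0$. This expresses $v$ as a positive combination of $A,B,C,D$ whose coefficients add up to more than $h(v)$. So $h$ has no concave homogeneous extension to $\sigma$, and we can run $h$-steps from $\Sigma$ over $\hat\Gamma$ as in Lemma \ref{lem: termination}.

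The function $w$ is linear on every cone of $\hat\Gamma$ other than $\sigma$, so the relations of these steps involve only rays in $\sigma$. All those rays except $C$ lie in $ABD$, where $w$ agrees with a linear form $\lambda$, and $\lambda(C)=(a+b-d)/c<h(C)$. Hence every one of these relations has $C$ on its left side.

We claim that throughout the small steps
\begin{equation}\label{eq: invariant}
\text{the fan is regular, and $\ell=1$ on all neighbours of $C$ in $\sigma$.}
\end{equation}
At the start these neighbours are $A$ and $B$. Given \eqref{eq: invariant}, a small step has a relation $C+y=px+qz$, where $x,z$ are neighbours of $C$. Then $p+q=1+\ell(y)\le2$ by \eqref{eq: l}. So the step is a flop, and the new neighbour $y$ has $\ell(y)=1$. This proves the claim. Note that the cone $xz$ removed by the flop does not contain $D$, since $\ell(D)<1$.

Consider now the divisorial step, and let $x$ be the ray it removes. This is not an edge of $\sigma$, so it is an exceptional ray interior to $ABD$, and its neighbours lie in $\sigma$. By \eqref{eq: l} and \eqref{eq: invariant} the relation is one of
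\[
C+y=x,\qquad C+y=2x\ \text{ with }\ell(y)=1,\qquad C+y+z=3x .
\]
The first is a smooth blow-down, so it remains to exclude the other two. In both, every neighbour of $x$ is $C$, $y$ or a neighbour of $C$, and hence has $\ell=1$. We obtain a contradiction by showing that $D$ is a neighbour of $x$.

Since $m(x)=1$, and $m\le 1$ on all rays in $\sigma$, both relations force $m(C)=1$. So $m(D)=0$, and $m=1$ on all other rays of $\Sigma$ in $ABD$. Write $x+D$ as a sum of rays of a cone of $\Sigma$ inside $ABD$. As $m(x+D)=1$, this sum is $x'+kD$ for a ray $x'$ and an integer $k\ge0$. Then $|k-1|=|w(x)-w(x')|<1$, so $k=1$ and $x'=x$. Thus $xD\in\Sigma$, and none of the flops has removed this cone.
\end{proof}

The three lemmas prove Proposition \ref{prop: one blow-down}.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $Y$ is projective, apply Proposition \ref{prop: one blow-down} repeatedly, with $\Delta$ the fan of $Y$. Each application removes a ray, so we arrive at $Y$. Every $X_i\to Y$ is a morphism of projective varieties, hence projective.

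In general, embed $Y$ as an invariant open subset in a smooth projective toric threefold $\bar Y$. The morphism $f$ is the blow-up of an invariant closed subscheme of $Y$. Blow up its closure in $\bar Y$, normalize, and take a projective toric resolution that is an isomorphism over the smooth locus \cite[Theorem 11.1.9]{CLS11}. This extends $f$ to a birational toric morphism $\bar X\to\bar Y$ of smooth projective threefolds. Factor it and restrict to the preimages of $Y$. Each step becomes a step of the same kind or an isomorphism, and each model is projective over $Y$.
\end{proof}

\section{Example}

\begin{ex}
We illustrate Lemma \ref{lem: point} over $\mathbb{A}^3$. Let $A,B,C$ be the standard basis and put
\[
U=(3,2,1),\qquad P=(1,1,1),\qquad Q=(2,2,1),\qquad R=(2,1,1).
\]
The cones
\[
UAB,\ BCP,\ BPQ,\ BQU,\ CPU,\ PQU,\ ACR,\ ARU,\ CRU
\]
form a regular subdivision $\Sigma$ of $ABC$ that admits no smooth toric blow-down. Take for $\Gamma$ the star subdivision of $ABC$ at $U$. Then $m=x_3$, and $w$ has the values $\frac43,\frac53,\frac32$ on $P,Q,R$. The $h_U$-steps have the relations
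\[
P+R=U+C,\qquad Q+R=U+P,\qquad A+Q=U,
\]
so they are two flops and a smooth blow-down to a curve.
\end{ex}

\noindent\textbf{Acknowledgement and AI disclosure}.

Theorem \ref{thm: main} is Xie's. The idea of letting a singular $K$-MMP guide a smooth factorization comes from \cite{Xie26} and \cite{Ch23}, and the first paragraph of the proof of Lemma \ref{lem: curve} is a variant of \cite[Lemma 2.3]{Xie26}. The word ``economic'' refers to the resolutions of terminal toric singularities with discrepancies below $1$, which go back to Danilov \cite{Dan82}. The width one property is due to White and Howe \cite{Whi64,Sca85}. This note and its proofs were written by Claude, an AI system.

\end{document}
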